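# Pattern Matching with Wildcards in a Random Text: How Few Letters Must Be Read

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average number of letters that must be read to find a pattern in a random text has been known up to a constant factor since the work of Yao. For patterns with wildcards, the best bounds, due to Barton, differ by a logarithmic factor, and the tight bound was left open. We determine it for all pattern lengths, numbers of wildcards and alphabet sizes.

Suppose that the text consists of $n\ge 2m$ uniform letters from an alphabet of size $\sigma$, and that the pattern has $k$ letters and $m-k$ wildcards. The hardest such pattern requires
$$\Theta\left(\frac nk+\frac nm\cdot\frac{\ln 2k}{\ln(1/q)}\right),\qquad q=1-\frac km\left(1-\frac1\sigma\right),$$
probes on average. This is also the optimal search time, and polynomial preprocessing suffices whenever $k=\Omega(m)$. The probe bound extends to matching with mismatches. Finally, for any fixed memoryless source we obtain the leading constant, which is given by a water-filling formula.

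## I. Introduction

In many search problems the text is much longer than the pattern, and only some positions of the pattern are specified. Most of the text can then be skipped, and it is natural to ask how much of it has to be read.

For fully specified patterns the answer is classical. Knuth, Morris and Pratt [1] gave an algorithm that finds all occurrences of a pattern of length $m$ in a random text of length $n$ by reading $O(n\log_\sigma m/m)$ letters on average. Yao [2] proved that almost all patterns require this many.

In [3], Barton studied the same question for patterns with $g$ wildcards, that is, positions that match every letter. He stated the lower bound
$$\Omega\left(\frac{n\log_\sigma m}{m-g}\right)\tag{1}$$
and, for $g/m$ bounded away from one, the upper bound
$$O\left(\frac{n\log_\sigma m\,\log m}{m}\right).\tag{2}$$
He left the tight bound as an open problem.

This paper solves that problem. In general neither (1) nor (2) has the right order. Informally, we exhibit search procedures with the following properties:

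1. The average number of probes is optimal up to an absolute constant, for all values of the parameters and also when mismatches are allowed.
2. For exact matching, the search time has the same order as the number of probes.
3. For exact matching, any fixed memoryless source and a growing number of specified positions, the number of probes is optimal up to a factor $1+o(1)$.

As in [2], [3], optimality refers to the hardest pattern with the given parameters. We also obtain the leading constant for almost all patterns of a given composition. Formal statements are in Sections II and III.

### Related works

In the worst case over texts, matching with wildcards is solved by convolution [4], [5]; see [6] for recent work with mismatches. For random texts and no wildcards, Chang and Marr [7] found the optimal order for approximate matching.

Fredriksson and Grabowski [8] filter alignments by reading the text along an arithmetic progression. Our filter uses a union of such progressions. Choosing them is a covering problem, related to covering the integers by translates of a $k$-element set. For that problem the worst-case density has order $(\ln k)/k$ [9], [10]; see also [11]. Our converse follows Yao's method of showing that a random pattern has no small certificate.

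To reach the leading constant we sample in several phases, of which the first determines the sampling rate and the later ones are rarely entered. This technique was used by Chandar and Tchamkerten [12] to detect transient changes.

### Paper organization

Section II gives the model and the main result, Theorem 2, together with its running-time version, Theorem 3. Section III states the leading constants, Theorems 4 and 5. All proofs are in Section IV.

## II. Main result: the number of probes required

Let $\Sigma$ be an alphabet of size $\sigma\ge2$. The text $T_1,\dots,T_n$ is i.i.d. according to a distribution $p$ with $p_a>0$ for all $a\in\Sigma$. In this section $p$ is uniform.

A *pattern* is a sequence $x=(x_1,\dots,x_m)$ of nonempty subsets of $\Sigma$. Position $u$ is a *wildcard* if $x_u=\Sigma$, and is *solid* otherwise. In a *wildcard pattern*, every solid position is a single letter. We write $k\ge1$ for the number of solid positions, and set
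$$g=m-k,\qquad \kappa=k/m.$$

An *alignment* is an integer $i\in\{0,\dots,n-m\}$, and its *span* is $\{i+1,\dots,i+m\}$. It has a *mismatch* at offset $u$ if $T_{i+u}\notin x_u$. It is a *$d$-occurrence* if it has at most $d$ mismatches.

**Definition 1 (Probe complexity).** A search algorithm knows $x$, $p$, $n$ and $d$, and reads text letters adaptively, possibly using randomness. On every text it must output the set of $d$-occurrences without error. The minimum expected number of letters read is denoted by $Q(x,n,d)$.

**Definition 2 (Hardest pattern).** $Q^*(n,m,k,d)$ is the maximum of $Q(x,n,d)$ over wildcard patterns of length $m$ with $k$ solid positions.

*Notational conventions:* Logarithms are natural unless a base is shown. We let
$$q=1-\kappa\left(1-\frac1\sigma\right)$$
be the probability that a uniform letter matches a uniformly chosen position of a wildcard pattern. Note that
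$$q\ge\frac1\sigma,\qquad \frac\kappa2\le 1-q\le\ln\frac1q\le\frac{\kappa}{q}.\tag{3}$$

Without wildcards the following is known. We recall it for comparison only.

**Theorem 1 (No wildcards [1], [2]).** For fixed $\sigma$, $m\ge2$ and $n>2m$, we have $Q^*(n,m,m,0)=\Theta(n\log m/m)$.

Our main result covers all values of the parameters.

**Theorem 2 (Probe complexity with wildcards).** For all $\sigma\ge2$, $1\le k\le m$, $0\le d\le k/2$ and $n\ge2m$,
$$Q^*(n,m,k,d)=\Theta\left(\frac{n(d+1)}{k}+\frac nm\cdot\frac{\ln 2k}{\ln(1/q)}\right).\tag{4}$$
The implied constants are absolute.

Three consequences for $d=0$ are worth spelling out.

- For a fixed alphabet the complexity is $\Theta(n\ln(2k)/k)$, whatever the length of the pattern. Hence the extra logarithm in (2) is unnecessary. It also follows that (1) cannot hold as stated when $\ln k=o(\ln m)$.
- If a constant fraction of the positions are wildcards, the complexity is $\Theta(n\ln(2k)/k)$ for every alphabet. For $g=m/2$ and $\sigma\le m$, the bound (1) is therefore too small by a factor of order $\ln\sigma$.
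- If $g\le m/2$, then $\ln(1/q)=\Theta(\ln\min\{\sigma,m/g\})$. The wildcards thus cap the useful alphabet size at $m/g$.

The next theorem shows that probes can be replaced by running time. As in [3], search time excludes the preprocessing of the pattern. We use a word RAM whose words can hold a letter and can address the text and the tables.

**Theorem 3 (Search time).** For $d=0$ there is a deterministic algorithm whose expected search time on every wildcard pattern is at most a constant times the expression in (4). Its preprocessing takes time and space
$$m^{O(1)}(2k)^{O(m/k)},$$
independently of $n$ and $\sigma$. This is polynomial in $m$ whenever $g/m$ is bounded away from one.

## III. The leading constant

### A. Model

We now let $p$ be an arbitrary fixed distribution with full support, and take $d=0$. In all limits we assume that $n/m\to\infty$.

The *composition* of a pattern is the empirical distribution of the sets $x_1,\dots,x_m$. Its *acceptance frequencies* are
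$$\nu_a=\frac1m\,|\{u:a\in x_u\}|,\qquad a\in\Sigma.$$
Allowing general sets $x_u$ covers character classes. It also covers wildcards in the text, since these are letters that belong to every $x_u$.

For $w\in(0,1]^\Sigma$ define
$$R(w)=\sum_a p_a\ln\frac1{w_a}.$$

### B. Results

**Theorem 4 (Given composition).** Consider patterns $x^{(m)}$ of length $m\to\infty$ whose compositions converge. Suppose that the limiting acceptance frequencies $\nu_a$ are all positive and are not all equal to one. Then
$$Q(x^{(m)},n,0)\le(1+o(1))\,\frac{n\ln m}{m\,R(\nu)}.$$
Equality holds for all but a vanishing fraction of the rearrangements of $x^{(m)}$.

The hardest composition is found by water-filling. For $\kappa\in(0,1]$ let
$$w^*_a=\max\{1-\kappa,\ \lambda p_a\},\tag{5}$$
where $\lambda>0$ is the unique number such that $\sum_a\big(w^*_a-(1-\kappa)\big)=\kappa$. Put $R^*(\kappa)=R(w^*)$.

**Theorem 5 (Hardest wildcard pattern).** If $k\to\infty$ and $m\ge k$ is arbitrary, then
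$$Q^*(n,m,k,0)=(1+o(1))\,\frac{n\ln k}{m\,R^*(k/m)}.$$

For uniform $p$ we have $R^*(\kappa)=\ln(1/q)$. Without wildcards, $R^*(1)$ is the Shannon entropy of $p$. As $\kappa\to0$, the complexity becomes $(1+o(1))\,n\ln k/\big(k(1-p_{\max})\big)$.

## IV. Proofs

### Conventions

In the converses we assume that no position is read twice. Randomization does not help there, because a zero-error randomized algorithm is almost surely a correct deterministic algorithm.

We also use *padding*. If $x$ is a pattern $x'$ of length $m'$ followed by $m-m'$ wildcards, then
$$Q(x,n,d)=Q(x',n-m+m',d),\tag{6}$$
since the last $m-m'$ letters of the text are irrelevant.

### A. Three lemmas

**Lemma 1.** When a correct algorithm stops, it has seen, for each alignment, either $d+1$ mismatches or $k-d$ matches at solid offsets.

*Proof.* Suppose that this fails for some alignment. Filling its unread solid positions with matching letters makes it a $d$-occurrence. Filling them with mismatching letters gives it more than $d$ mismatches. The algorithm cannot tell these two texts apart. ∎

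For $D\subseteq\mathbb Z_m$, the *$D$-sample* is the set of text positions whose residue modulo $m$ lies in $D$. It has at most $|D|\lceil n/m\rceil$ elements, and it meets each span in exactly $|D|$ positions.

**Lemma 2.** Let $D$ be a uniformly random $t$-subset of $\mathbb Z_m$, and let $U$ be the set of sampled offsets of a fixed alignment. For all $y_1,\dots,y_m\ge0$,
$$\mathbb E\prod_{u\in U}y_u\le\Big(\frac1m\sum_{u=1}^m y_u\Big)^t.$$

*Proof.* The set $U$ is a uniformly random $t$-subset of $\{1,\dots,m\}$, so this is Maclaurin's inequality [13, Theorem 52]. ∎

Fix $w\in(0,1]^\Sigma$ and an integer $1\le h\le m$. A *view* is a subset of $\{1,\dots,m+h-1\}$ with a letter at each of its positions. Its *size* is the number of positions, and its *weight* is the sum of $\ln(1/w_a)$ over its letters.

Call a pattern *$(h,t,L)$-hard* if, for every view of size at most $t$ and weight at most $L$, one of the alignments $0,\dots,h-1$ has no mismatch on the view.

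**Lemma 3.** Let $x_1,\dots,x_m$ be i.i.d. with $\mathbb P(a\in x_u)=w_a$. Call two letters equivalent if almost surely both or neither belong to $x_u$, and let $s$ be the number of equivalence classes. For every integer $t\ge1$,
$$\mathbb P\big(x\text{ is not }(h,t,L)\text{-hard}\big)\le(2ms)^t\exp\left(-\frac{he^{-L}}{t^2}\right).$$

*Proof.* Fix a view of size at most $t$ and weight at most $L$, with position set $W$. Each alignment has no mismatch on it with probability at least $e^{-L}$.

Two alignments $i\ne i'$ compare the view with disjoint sets of pattern positions unless $i-i'\in W-W$. The set $W-W$ has at most $t(t-1)$ nonzero elements. We can therefore greedily select at least $h/t^2$ alignments that use pairwise disjoint pattern positions. Their outcomes are independent, so they all have a mismatch with probability at most $\exp(-he^{-L}/t^2)$.

Up to equivalence of letters there are at most $((m+h-1)s+1)^t\le(2ms)^t$ views of size at most $t$. A union bound completes the proof. ∎

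We shall condition these random patterns on one of two events. If each position is solid with probability $k/m$, then exactly $k$ positions are solid with probability at least $1/(m+1)$, because $k$ is the mode of the binomial distribution. If the positions are drawn from a given composition, the pattern has exactly that composition with probability at least $(m+1)^{-2^\sigma}$ [14, Ch. 11].

### B. Proof of Theorem 2: Converse

*The first term.* By Lemma 1, each alignment needs at least $\min\{d+1,k-d\}\ge(d+1)/2$ probes at its solid positions. A text position is a solid position of at most $k$ alignments. Hence every pattern satisfies
$$Q(x,n,d)\ge\frac{(n-m+1)(d+1)}{2k}\ge\frac{n(d+1)}{4k}.\tag{7}$$

*Reduction to $m\le2k$.* By (3), the second term of (4) is always at most $2n\ln(2k)/k$. If $m>2k$, use (6) with $m'=2k$. The new text length is at least $\max\{n/2,2m'\}$, and the new value of $q$ is at least $1/2$. The second term for the new parameters is thus $\Omega(n\ln(2k)/k)$, which suffices.

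So assume that $m\le2k$, which gives $q\le3/4$. If $k$ is below an absolute constant, or if $q<k^{-1/8}$, the second term is $O(n/k)$ and (7) suffices. Assume from now on that $k$ is large and $q\ge k^{-1/8}$.

*A hard pattern.* Make each position a wildcard with probability $1-\kappa$, independently, and choose the solid positions as follows.

- If $\sigma\le k$, use uniform letters. Then $w_a=q$ for all $a$, and $s\le k$.
- If $\sigma>k$, use one fixed letter. Then $s=2$, and $w_a\ge1-\kappa\ge q-1/k\ge q/2$.

In both cases $w_a\ge q^4$, since $q^3<1/2$. Let
$$h=m,\qquad L=\tfrac12\ln k,\qquad t=\left\lfloor\frac{\ln k}{8\ln(1/q)}\right\rfloor.$$
Then $1\le t\le\ln k$, and every view of size at most $t$ has weight at most $L$. The bound of Lemma 3 is at most
$$(4k^2)^{\ln k}\exp\big(-\sqrt k/\ln^2k\big)<\frac1{m+1}.$$
Hence some $(m,t,L)$-hard wildcard pattern has exactly $k$ solid positions.

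*Counting probes.* Split the alignments into groups of $m$ consecutive ones. There are at least $n/(3m)$ complete groups. The *window* of a group is the union of its spans, and each text position lies in at most two windows.

Suppose that an algorithm stops with at most $t$ probes in the window of a complete group. By hardness, some alignment of that group has no observed mismatch. It also has at most $t<k-d$ observed matches, contradicting Lemma 1. Hence on every text the number of probes is at least
$$\frac{(t+1)n}{6m}\ge\frac{n\ln k}{48\,m\ln(1/q)}.$$
Together with (7), this proves the converse. ∎

### C. Proof of Theorem 2: Achievability

Let
$$t=\left\lceil 2d+\frac{2(d\ln2+\ln2k)}{\ln(1/q)}\right\rceil.$$
By (3), $tn/m$ is at most a constant times the expression in (4). If $t\ge m$, read the whole text. Otherwise proceed in two phases.

1. **Filter.** Read the $D$-sample for a uniformly random $t$-set $D$. An alignment is a *candidate* if it has at most $d$ mismatches on the sample.
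2. **Verification.** For each candidate, read its other solid positions until $d+1$ mismatches have been seen or no position remains.

The procedure is always correct, and the filter costs at most $2tn/m$ probes.

Let $Z$ be the number of sampled mismatches of an alignment, and put $z=q/2$. Apply Lemma 2 with $y_u=1$ at wildcards and $y_u=1/\sigma+(1-1/\sigma)z$ at solid positions. This gives
$$\mathbb E z^Z\le\big(q+(1-q)z\big)^t=\left(\frac{q(3-q)}2\right)^t\le q^{t/2}.$$
The last step uses $v(3-v^2)\le2$ for $v=\sqrt q$. By Markov's inequality,
$$\mathbb P(Z\le d)\le(2/q)^d\,q^{t/2}\le\frac1{2k}.$$

Given $D$, the unsampled letters are independent of the sample. Each of them mismatches a solid position with probability at least $1/2$. A candidate therefore costs at most $2(d+1)$ probes on average, and verification costs at most $n(d+1)/k$ in total. ∎

### D. Proof of Theorem 3

We implement the filter by table lookup, after shrinking the alphabet. Identify $\Sigma$ with $\{0,\dots,\sigma-1\}$ and reduce letters modulo
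$$\ell=\min\{\lceil1/q\rceil,\,2m\}.$$
By (3) we have $2\le\ell\le\sigma$. Each residue therefore has probability at most $\beta=\min\{2/3,2/\ell\}$. Put
$$q'=1-\kappa+\kappa\beta,\qquad t=\min\left\{m,\ \left\lceil\frac{2\ln2k}{\ln(1/q')}\right\rceil\right\}.$$

*Choice of the sample.* An alignment is now a candidate if its sampled letters agree with the pattern modulo $\ell$ at all solid offsets. Let $j_r(D)$ be the number of sampled solid offsets of an alignment congruent to $r$ modulo $m$. The expected number of candidates among $m$ consecutive alignments is at most
$$\Phi(D)=\sum_{r=0}^{m-1}\beta^{j_r(D)}.$$

If $t<m$, Lemma 2 gives $\mathbb E\Phi(D)\le mq'^t\le m/(2k)^2$. Given some of the elements of $D$, each $j_r(D)$ is a shifted hypergeometric variable. The method of conditional expectations therefore finds, in polynomial time, a set $D$ with $\Phi(D)\le m/(2k)^2$. If $t=m$, then $\Phi(D)=m\beta^k=O(m/k^2)$.

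*Search.* The candidates among the alignments $bm,\dots,bm+m-1$ are determined by the residues of $2t$ sampled letters. For each of the $\ell^{2t}$ possibilities, store the sorted list of candidates.

For each $b$, compute the table index in time $O(t)$, and check each listed candidate directly in time $O(k)$. At the end of the text, fill in missing letters arbitrarily and stop at alignment $n-m$. The expected search time is $O(tn/m+n/k)$, and preprocessing takes $m^{O(1)}\ell^{2t}$.

*The case $\ell\le9$.* Since $\ln(1/q')\ge\kappa/3$, we have $t\le1+6\ln(2k)/\kappa$. Thus $\ell^{2t}=(2k)^{O(m/k)}$ and $tn/m=O(n\ln(2k)/k)$. If $m\le4$, the latter is $O(n/k)$. Otherwise $q\ge1/9$, so (3) gives $\ln(1/q)\le9\kappa$. In both cases the time is within a constant factor of (4).

*The case $\ell\ge10$.* Here $1-\kappa\le q<1/(\ell-1)$, so $q'\le3/(\ell-1)\le\ell^{-1/3}$. Hence $t\le1+6\ln(2k)/\ln\ell$, which gives $\ell^{2t}\le\ell^2(2k)^{12}=m^{O(1)}$. Since $\ln\ell\ge\min\{\ln(1/q),\ln2m\}$, we also have $t\le7+6\ln(2k)/\ln(1/q)$, as required. ∎

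### E. Leading constant: Converse

In this subsection and the next, $k\to\infty$ and $n/m\to\infty$. We consider vectors $w\in(0,1]^\Sigma$ that satisfy, for a fixed constant $C$,
$$R(w)\ge\kappa/C\qquad\text{and}\qquad\ln(1/w_a)\le C\kappa\quad\text{for all }a.\tag{8}$$

**Proposition 1.** Fix $\varepsilon\in(0,1/2)$. Let $m\le k\ln k$, and let $x_1,\dots,x_m$ be i.i.d. with $\mathbb P(a\in x_u)=w_a$. For large $k$, the following holds outside an event of probability $\exp(-k^{\varepsilon/2})$. If $x$ has exactly $k$ solid positions, then
$$Q(x,n,0)\ge\frac{1-\varepsilon-o(1)}{(1+2\varepsilon)(1+C\varepsilon)}\cdot\frac{n\ln k}{m\,R(w)}.$$

*Proof.* Let
$$h=\lceil\varepsilon m\rceil,\qquad L=(1-\varepsilon)\ln k,\qquad t=\lfloor L/(\varepsilon\kappa)\rfloor.$$
Then $1\le t\le\varepsilon^{-1}\ln^2k$ and $he^{-L}\ge\varepsilon k^\varepsilon$. By Lemma 3, $x$ is $(h,t,L)$-hard except with probability at most $\exp(-k^{\varepsilon/2})$.

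Fix a hard pattern with $k$ solid positions, and a correct algorithm. Charge $\ln(1/w_a)+\varepsilon\kappa$ for each probe that returns the letter $a$. Split the alignments into groups of $h$ consecutive ones, with windows defined as before.

The probes in the window of a complete group must have total charge greater than $L$. Otherwise they form a view of size at most $t<k$ and weight at most $L$, and hardness contradicts Lemma 1.

There are at least $(n-m-h)/h$ complete groups, and each position lies in at most $(m+2h)/h$ windows. On every text, the total charge is therefore at least
$$L\,\frac{n-m-h}{m+2h}.$$

Each probe returns a letter with distribution $p$, independently of the past. The expected total charge thus equals $R(w)+\varepsilon\kappa$ times the expected number of probes. Finally, $R(w)+\varepsilon\kappa\le(1+C\varepsilon)R(w)$ by (8). ∎

### F. Leading constant: Achievability

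**Proposition 2.** Let $x$ be a pattern with $k$ solid positions and acceptance frequencies $\nu$. Suppose that $w$ satisfies (8) and
$$\sum_a\frac{p_a\nu_a}{w_a}\le1.\tag{9}$$
Then $Q(x,n,0)\le(1+o(1))\,n\ln k/(mR(w))$.

*Proof.* Fix $\varepsilon>0$, and let
$$t=\left\lceil\frac{(1+\varepsilon)\ln k}{R(w)}\right\rceil,\qquad t'=\left\lceil\frac{\ln k}{\kappa\,p_{\min}}\right\rceil.$$
By (8), both numbers are $\Theta(\kappa^{-1}\ln k)$. In particular $t\to\infty$ and $t+t'=o(m)$.

Choose a uniformly random pair of disjoint sets $D,D'\subseteq\mathbb Z_m$ of sizes $t$ and $t'$. Split the alignments into groups of $m$ consecutive ones, the last possibly shorter. The search has three phases.

1. **Filter.** Read the $D$-sample. For each alignment $i$, let $L_i$ be the sum of $\ln(1/w_{T_j})$ over the sampled positions $j$ in its span. *Flag* a group if one of its alignments has $L_i<\ln k$.
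2. **Confirmation.** In the window of each flagged group, read the $D'$-sample.
3. **Verification.** In an unflagged group, an alignment is a candidate if it has no mismatch on the $D$-sample. In a flagged group, it is a candidate if it has no mismatch on either sample. For each candidate, read its remaining solid positions until a mismatch appears or none remains.

The first phase costs at most $t\lceil n/m\rceil$. We show that the other two cost $o(tn/m)$.

*Cost of confirmation.* Given $D$, each $L_i$ is a sum of $t$ independent variables in $[0,C\kappa]$. Their common mean is $R(w)\ge\kappa/C$, and $tR(w)\ge(1+\varepsilon)\ln k$. Hoeffding's inequality [15] gives
$$\mathbb P(L_i<\ln k\mid D)\le e^{-ct},$$
where $c>0$ depends only on $\varepsilon$ and $C$.

A window contains at most $2t$ sampled positions, and each of its alignments sees $t$ consecutive ones. So there are at most $t+1$ different sums in a group. The group is flagged with probability at most $(t+1)e^{-ct}=o(1)$, and it then costs at most $2t'=O(t)$ probes.

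*Cost of verification.* Let $M_i$ be the event that alignment $i$ has no mismatch on the $D$-sample. Apply Lemma 2 with $y_u=\sum_{a\in x_u}p_a/w_a$. The average of the $y_u$ is the left side of (9), so
$$\mathbb E\big[\mathbf 1_{M_i}e^{L_i}\big]\le1.$$
Hence $i$ is a candidate in an unflagged group with probability at most
$$\mathbb P(M_i,\ L_i\ge\ln k)\le1/k.$$

Next apply Lemma 2 to $D'$ with $y_u=\sum_{a\in x_u}p_a$. It shows that $i$ has no mismatch on the $D'$-sample with probability at most
$$(1-\kappa p_{\min})^{t'}\le1/k.$$
This bounds the probability that $i$ is a candidate in a flagged group.

In either case, given $D$ and $D'$, the remaining letters of the candidate are independent of the letters that made it a candidate. Each mismatches with probability at least $p_{\min}$. Verification therefore costs at most
$$\frac{2n}{k\,p_{\min}}=O\left(\frac{tn}{m\ln k}\right).$$

The total cost is $(1+o(1))\,tn/m$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

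### G. Proof of Theorems 4 and 5

*Theorem 4.* Let $w$ be the vector of acceptance frequencies of $x^{(m)}$. Then (9) holds with equality. The fraction $\kappa$ is bounded away from zero, so (8) holds for large $m$ and $\ln k\sim\ln m$. Moreover $R(w)\to R(\nu)$. Proposition 2 gives the upper bound.

For the lower bound, apply Proposition 1 with positions drawn from the composition of $x^{(m)}$. Condition on obtaining exactly that composition. The result is a uniformly random rearrangement of $x^{(m)}$, and the exceptional probability is at most
$$(m+1)^{2^\sigma}\exp(-k^{\varepsilon/2})=o(1).$$
Now let $\varepsilon$ tend to zero slowly. ∎

*Theorem 5.* Write $f^*_a=w^*_a-(1-\kappa)$, so that $f^*_a\ge0$ and $\sum_af^*_a=\kappa$. In particular $w^*_a\le1$.

Any wildcard pattern with $k$ solid positions has $\nu_a=1-\kappa+f_a$, where $f_a\ge0$ and $\sum_af_a=\kappa$. By (5) we have $p_a/w^*_a\le1/\lambda$, with equality whenever $f^*_a>0$. Hence
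$$\sum_a\frac{p_a\nu_a}{w^*_a}=1+\sum_a\frac{p_a}{w^*_a}(f_a-f^*_a)\le1+\frac{\kappa-\kappa}{\lambda}=1.\tag{10}$$
This is the optimality condition familiar from log-optimal portfolios [14, Ch. 16]. It shows that the single vector $w^*$ satisfies (9) for all these patterns.

We next check (8). Some $f^*_a$ is positive, so $\kappa=\sum_af^*_a\le\lambda-(1-\kappa)$, that is, $\lambda\ge1$. Hence $w^*_a\ge\max\{1-\kappa,p_{\min}\}$, which gives $\ln(1/w^*_a)=O(\kappa)$. Also, $\ln(1/w^*_a)\ge\kappa-f^*_a$, so
$$R^*(\kappa)\ge\kappa(1-p_{\max}).\tag{11}$$
Proposition 2 now gives the upper bound.

For the lower bound, suppose first that $m\le k\ln k$. Let each position be a wildcard with probability $1-\kappa$ and the letter $a$ with probability $f^*_a$. Exactly $k$ positions are solid with probability at least $1/(m+1)$, which exceeds $\exp(-k^{\varepsilon/2})$. Proposition 1 therefore supplies a pattern with the required complexity.

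Suppose now that $m>k\ln k$. Jensen's inequality and (10) give $R^*(\kappa)\le R(\nu)$. Taking all solid positions equal to the most likely letter, we get
$$R^*(\kappa)\le(1-p_{\max})\ln\frac1{1-\kappa}.$$
With (11), this shows that $R^*(\kappa)\sim\kappa(1-p_{\max})$ as $\kappa\to0$. For $m'=\lfloor k\ln k\rfloor$ we thus have $m'R^*(k/m')\sim mR^*(k/m)$. Padding a hard pattern of length $m'$, as in (6), completes the proof. ∎

### H. Discussion

The confirmation phase may look unnecessary, since Theorem 2 does without it. Suppose that we drop it and verify every alignment that survives the filter. Lemma 2 then yields the rate $-\ln\sum_ap_a\nu_a$ in place of $R(\nu)$. By Jensen's inequality this rate is smaller, unless all $\nu_a$ are equal. For a pattern without wildcards and with $\nu=p$, it is the Rényi entropy of order two instead of the Shannon entropy.

The loss comes from rare windows in which the sample contains too many frequently accepted letters. Such a window can have many surviving alignments, and checking them one at a time is expensive. A second shared sample removes them together. It is needed so rarely that the first phase alone determines the sampling rate.

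## V. Conclusion

We have determined the average-case search complexity of pattern matching with wildcards, which answers the question of [3]. For fixed memoryless sources we have also found the leading constant.

Two questions are not settled here. First, when $k=o(m)$ our optimal search time uses tables that may have superpolynomial size, and we do not know whether this is necessary. Second, our bounds are tight for the hardest patterns and for almost all patterns of a given composition. We do not characterize the complexity of each individual pattern.
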